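# The minimax clustering exponent of high-dimensional product mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We cluster $n$ points from a mixture of $k$ product distributions on $d$ coordinates. Each coordinate follows a regular $q$-parameter family with unknown parameters. Suppose that clusters have at least $m$ points and that the Chernoff information between components is at least $I$. Under mild growth conditions, we show that the minimax fraction of misclustered points is
$$\exp\Big(-(1+o(1))\frac{I^2}{I+qd/(4m)}\Big).$$
The same formula holds for Gaussian, Bernoulli, Poisson, negative binomial, Laplace and Cauchy coordinates. The dimension may be as large as $e^{o(m)}$. This answers a question of Dreveton, Gözeten, Grossglauser and Thiran. We also show that their universal lower bound $e^{-(1+o(1))I}$ is false as stated, and we prove corrected versions.

## 1. Introduction

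### 1.1 Model

Fix positive densities $(p_\theta)_{\theta\in\Theta}$ on a space $\mathcal X$, where $\Theta\subset\mathbb R^q$ is convex with nonempty interior. We observe independent points $X_i\sim f_{z_i}$, $i\le n$, where
$$f_a(x)=\prod_{\ell=1}^d p_{\theta_{a\ell}}(x_\ell),\qquad a\in[k],\quad k\ge2 .$$
The labels $z$ and the parameters are unknown. The loss is
$$\mathrm{err}=n^{-1}\min_{\pi\in\mathrm{Sym}(k)}\#\{i:\pi(\hat z_i)\ne z_i\}.$$

For densities $f,g$ and $t\in[0,1]$, put $D_t(f,g)=-\log\int_{fg>0}f^{1-t}g^t$. The Chernoff information is $\mathrm{Ch}=\max_tD_t$, and the Bhattacharyya distance is $\mathrm{Bh}=D_{1/2}$.

Let $\mathcal M$ be the set of models in which every cluster has at least $m$ points and $\mathrm{Ch}(f_a,f_b)\ge I$ for all $a\neq b$. The minimax risk is $\mathcal R=\inf_{\hat z}\sup_{\mathcal M}\mathbb E\,\mathrm{err}$, where estimators may be randomised. All of $k,d,m,I$ may depend on $n$. Define
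$$\kappa=\frac{qd}{4m},\qquad I_\star=\frac{I^2}{I+\kappa},\qquad \beta=\log\frac{en}{m}.$$

### 1.2 Previous results

- Dreveton, Gözeten, Grossglauser and Thiran [1] state the lower bound $e^{-(1+o(1))I}$ for every mixture with $I\gg\log k$. They state matching upper bounds for Laplace and exponential-family mixtures. These require $I\gg d\sqrt k$, a bound on the largest separation, and a good initialisation. They leave non-Gaussian mixtures in high dimension as an open problem.
- Lyu and Gu [6] obtain a sharp exponent for Bernoulli mixtures, under a signal condition that forces $\kappa=o(I)$.
- Ndaoud [2] obtains the exponent $I_\star$ for two symmetric isotropic Gaussian components.
- Chen and Yang [3] find the exact-recovery threshold for $k\lesssim\log n/\log\log n$ isotropic Gaussian components.
- Giraud and Verzelen [4] obtain the rate $e^{-cI_\star}$, and its sub-Gaussian analogue, with an unspecified constant $c$. Even, Giraud and Verzelen [5] obtain this rate for balanced isotropic Gaussian mixtures as soon as $I_\star\gtrsim\log k$. They also show that this condition is necessary for large $k$.
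- For known components, Gassiat, Kaddouri and Naulet [7] relate the Bayes clustering risk to the overlap of the densities.

To my knowledge, when $\kappa\gtrsim I$ the sharp exponent was known only for Gaussian mixtures.

### 1.3 New results

Call the family **regular** if the following two conditions hold for some $c>0$.

**(R1) Smoothness.** There are scores $S_\theta:\mathcal X\to\mathbb R^q$ such that $\sup_\theta\mathbb E_\theta|S_\theta|^4<\infty$, $J_\theta:=\mathbb E_\theta S_\theta S_\theta^\top\succeq c\,\mathrm{Id}$, and $\theta\mapsto S_\theta\sqrt{p_\theta}$ is uniformly continuous into $L^2$. As $h\to0$, uniformly over $\theta,\theta+h\in\Theta$, the ratio $R=p_{\theta+h}/p_\theta$ satisfies
$$\|R-1-h^\top S_\theta\|_{L^4(p_\theta)}=o(|h|),\qquad \mathbb E_\theta R^\alpha\to1\quad\text{for each fixed }\alpha\in\mathbb R .$$

**(R2) Identifiability.** There is a map $\Phi$ from $\mathcal X$ to a separable Hilbert space, with means $\mu(\theta)=\mathbb E_\theta\Phi$, such that $\mathbb E_\theta\exp\|\Phi-\mu(\theta)\|^2\le2$ and
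$$\|\mu(\theta)-\mu(\theta')\|^2\ge c\,\mathrm{Bh}(p_\theta,p_{\theta'})\ge c^2\min(1,|\theta-\theta'|^2).$$

The observations themselves need not have any moments. Section 7 proves that the following families are regular.

- **(E1)** Minimal exponential families with $\Theta$ a compact convex subset of the interior of the natural parameter space. Examples are Bernoulli, categorical, Poisson, gamma, and negative binomial with known size.
- **(E2)** Exponential families on $\Theta=\mathbb R^q$ whose cumulant function satisfies $c\,\mathrm{Id}\preceq\nabla^2\psi\preceq C\,\mathrm{Id}$.
- **(E3)** Gaussian, Laplace, logistic and Student families, including Cauchy. The location ranges over all of $\mathbb R$. The scale is either known or ranges over a compact interval in $(0,\infty)$.

**Theorem 1.** Let the family be regular, and assume
$$\beta=o(I_\star),\qquad \log(nd)=o(m).\tag{A}$$

(a) For every $\varepsilon>0$ there are $c>0$ and an estimator such that, for large $n$,
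$$\sup_{\mathcal M}\mathbb E\,\mathrm{err}\le e^{-(1-\varepsilon)I_\star}+e^{-cm}.$$
The estimator is given only the family, $k$, $m$ and $\varepsilon$.

(b) If $(n/m)^7=o(\min(I_\star,m))$, the estimator can be chosen to run in polynomial time. This condition holds whenever $n/m$ is bounded.

(c) Suppose that $d\to\infty$, $\mathcal M\ne\emptyset$ and $n>km$. When $k=2$, suppose also that $m\sim n/2$. Then $\mathcal R\ge e^{-(1+o(1))I_\star}$.

In particular, under the hypotheses of (c) and if $I_\star=o(m)$,
$$\boxed{\ \mathcal R=\exp\Big(-(1+o(1))\frac{I^2}{I+qd/(4m)}\Big).\ }$$

In (b), operations on the fixed one-coordinate family have unit cost. These operations are evaluating densities, normalised scores and inner products of $\Phi$, and fitting one parameter to fixed accuracy.

When $m\asymp n/k$, the first condition in (A) is $I_\star\gg\log k$. Thus the rate $e^{-(1+o(1))I}$ needs only $I\gg\log k+kd/n$, instead of $I\gg d\sqrt k$. No initialisation and no bound on the largest separation are assumed.

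Since $\mathbb P(\mathrm{err}>0)\le n\,\mathbb E\,\mathrm{err}$, part (a) also gives exact recovery with probability tending to one when $m=n^{1-o(1)}$, $\log d=o(m)$ and
$$I\ge\frac{1+\varepsilon}{2}\Big(1+\sqrt{1+\frac{qd}{m\log n}}\Big)\log n .$$
For Gaussians this is the threshold of [3]. It is attained here for every regular family, with up to $n^{o(1)}$ clusters.

Outside case (b), our first stage uses exhaustive search. The power 7 is not optimised. The low-degree bounds of [5] suggest that efficient algorithms do need a condition polynomial in $k$.

The second theorem corrects Theorem 1 of [1].

**Theorem 2.** Let $n>km$. Worst-case risks below are over labellings with cluster sizes at least $m$.

(a) Let $f_1,\dots,f_k$ be arbitrary known product densities with $I=\mathrm{Ch}(f_1,f_2)<\infty$. If $\beta=o(I)$ and $\max_\ell\mathrm{Ch}(f_{1\ell},f_{2\ell})=o(I)$, every estimator has worst-case risk at least $e^{-(1+o(1))I}$.

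(b) The last condition cannot be dropped. For two shifted Student $t_3$ densities on $\mathbb R$ with Chernoff information $I\to\infty$, risk $O(e^{-3I/2})$ is achievable.

(c) Let the family be regular and $d$ be bounded, and let $\beta\ll\Omega\ll m$. For each $\varepsilon>0$ and large $n$, an estimator that does not know the $f_a$ has risk at most $e^{-(1-\varepsilon)\Omega}$ whenever $\max_{a\ne b}\int f_a\wedge f_b\le e^{-\Omega}$. When equality holds, every estimator, even one that knows the $f_a$, has worst-case risk at least $e^{-(1+o(1))\Omega}$.

Parts (b) and (c) explain why Theorem 1(c) requires $d\to\infty$.

**Method.** For each pair of clusters we split the coordinates in two. Where the estimated parameters are far apart, we use plug-in likelihood ratios. The other coordinates are compressed into one projected score, which is calibrated on fresh data. The lower bound combines the Cramér–Rao and Gaussian Poincaré inequalities.

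We borrow several standard ideas: initialisation followed by refinement [8], deleting the diagonal of a Gram matrix [2, 9], exact and relaxed $k$-means [4, 5], and an unbiased two-sample statistic [10]. We also use decoupling [11], exponential tilting [12], and reduction to supervised classification under a Gaussian prior [2].

## 2. Preliminaries

Constants $c,C$ may depend on the family and on $\varepsilon$, while $O(\varepsilon)$ hides only absolute constants. All $o(\cdot)$ terms are uniform over $\mathcal M$.

We write *w.o.p.* for "with probability at least $1-e^{-cm}$". Under (A), any $(nd)^{O(1)}$ such events, with a common $c$, hold simultaneously w.o.p. Since $I_\star\le\min(I,4mI^2/d)$, condition (A) also gives
$$r:=\beta+\sqrt{\beta d/m}=o(I).$$

The function $D_t$ is additive over products, nonnegative, and concave in $t$. Concavity and Cauchy–Schwarz give
$$\mathrm{Bh}\le\mathrm{Ch}\le2\,\mathrm{Bh},\qquad \textstyle\int|f-g|\le\sqrt{8\,\mathrm{Bh}(f,g)}.\tag{1}$$
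For $x\ge0$ and $t\in[0,1]$ we have $|x^t-1-t(x-1)+\frac{t(1-t)}2(x-1)^2|\le C|x-1|^3$. Hence (R1) gives, uniformly in $t$ and $\theta$,
$$D_t(p_\theta,p_{\theta+h})=\tfrac{t(1-t)}2\,h^\top J_\theta h+o(|h|^2).\tag{2}$$

**Lemma 3.** Let $\xi_i=(\xi_{i\ell})_{\ell\le d}$, where the $\xi_{i\ell}$ are independent, centred and Hilbert-valued with $\mathbb E\exp\|\xi_{i\ell}\|^2\le2$. For a symmetric matrix $A$, put $\mathcal Q(A)=\sum_{i\ne j}A_{ij}\langle\xi_i,\xi_j\rangle$. For fixed $v_i$ and $A$, each of the following holds with probability at least $1-2e^{-x}$:
$$\Big|\sum_i\langle v_i,\xi_i\rangle\Big|\le C\Big(x\sum_i\|v_i\|^2\Big)^{1/2},\qquad |\mathcal Q(A)|\le C\big(\|A\|_F\sqrt{dx}+\|A\|_{\rm op}\,x\big).$$

*Proof.* The standard sub-Gaussian bound $\mathbb Ee^{\langle v,\xi_{i\ell}\rangle}\le e^{C\|v\|^2}$ gives the first claim.

For the second, first take $d=1$ and put $\chi(A)=\log\mathbb Ee^{\mathcal Q(A)}$. For a uniformly random subset $S$,
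$$\mathcal Q(A)=4\,\mathbb E_S\sum_{i\in S}\Big\langle\xi_i,\sum_{j\notin S}A_{ij}\xi_j\Big\rangle.$$
Apply Jensen's inequality, integrate out $(\xi_i)_{i\in S}$, and restore the omitted terms by conditional Jensen. For an absolute constant $C_1\ge1$ this yields
$$e^{\chi(A)}\le\mathbb E\exp\Big(C_1\sum_i\Big\|\sum_jA_{ij}\xi_j\Big\|^2\Big)=\mathbb E\exp\Big(C_1\sum_j(A^2)_{jj}\|\xi_j\|^2+\mathcal Q(C_1A^2)\Big).$$
If $\|A\|_{\rm op}\le1/(2C_1)$, Cauchy–Schwarz gives
$$\chi(A)\le C_1\|A\|_F^2+\tfrac12\chi(2C_1A^2).$$
On this set of matrices, the map $A\mapsto2C_1A^2$ increases neither norm. Also $\chi\le n$ there, because $\mathcal Q(A)\le\sum_i\|\xi_i\|^2$. Iterating gives $\chi(A)\le2C_1\|A\|_F^2$.

For general $d$, independence multiplies this bound by $d$. Chernoff's bound finishes the proof. ∎

**Lemma 4.** Let $u_1,\dots,u_k$ be at mutual distances at least $\Delta$, and let each label occur at least $s$ times in $z$. Suppose that $\sum_i\|u_{z_i}-c_{\tilde z_i}\|^2\le W<s\Delta^2/4$ for some $c_1,\dots,c_k$. Then, after renaming the labels of $\tilde z$, we have $\sum_i\|u_{z_i}-u_{\tilde z_i}\|^2\le4W$.

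*Proof.* Each $u_a$ has a centre at distance less than $\Delta/2$. These centres are distinct, so we may name them $c_a$. Then $\|u_a-c_b\|\ge\|u_a-u_b\|/2$ for $a\neq b$. ∎

## 3. Initialisation

Put $Y_i=(\Phi(X_{i\ell}))_{\ell\le d}=\mu_{z_i}+\xi_i$, where $\mu_a=(\mu(\theta_{a\ell}))_{\ell\le d}$. By (R2) and (1),
$$\Delta^2:=\min_{a\ne b}\|\mu_a-\mu_b\|^2\ge cI\gg r .$$

**Proposition 5.** Assume (A). Let $\mathcal F\subset[n]$ contain at least $s$ points of each cluster, where $s\le m$ and $s\asymp m$. There is a labelling $\tilde z$, computed from $(X_i)_{i\in\mathcal F}$, such that w.o.p., after renaming its labels,
$$\sum_{i\in\mathcal F}\|\mu_{z_i}-\mu_{\tilde z_i}\|^2=o(mI).\tag{3}$$
In particular, only $o(m)$ labels are wrong. Under the hypothesis of Theorem 1(b), $\tilde z$ can be computed in polynomial time.

*Proof.* A *weight matrix* is a symmetric nonnegative matrix indexed by $\mathcal F$, with zero diagonal and row sums one. For such a matrix $Z$, define
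$$\mathrm{cost}(Z)=\sum_{i,j}Z_{ij}\|Y_i-Y_j\|^2,\qquad W=\sum_{i,j}Z_{ij}\|\mu_{z_i}-\mu_{z_j}\|^2 .$$
Put $v_i=\sum_jZ_{ij}(\mu_{z_i}-\mu_{z_j})$, so that $\sum_i\|v_i\|^2\le W$. Expanding the squares gives
$$\mathrm{cost}(Z)=W+4\sum_i\langle v_i,\xi_i\rangle+2\sum_i\|\xi_i\|^2-2\mathcal Q(Z).$$
A partition defines a weight matrix whose $i$th row is uniform on the other members of the group of $i$. Let $Z^*$ come from the true partition $(\Gamma_a)$ of $\mathcal F$. Then $\mathrm{cost}(Z)\le\mathrm{cost}(Z^*)$ implies
$$W\le-4\sum_i\langle v_i,\xi_i\rangle+2\mathcal Q(Z-Z^*).\tag{4}$$

*Step 1: admissible partitions.* For disjoint sets $A,B$ of size $s$, let
$$U(A,B)=\frac{\sum_{i\ne j\in A}\langle Y_i,Y_j\rangle+\sum_{i\ne j\in B}\langle Y_i,Y_j\rangle}{s(s-1)}-\frac2{s^2}\sum_{i\in A,\,j\in B}\langle Y_i,Y_j\rangle .$$
If $A\subset\Gamma_a$ and $B\subset\Gamma_b$, then
$$U(A,B)=\|\mu_a-\mu_b\|^2+2\langle\mu_a-\mu_b,\bar\xi_A-\bar\xi_B\rangle+\mathcal Q(H),$$
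where bars denote averages and $\|H\|_F\le C/s$. There are at most $e^{2m\beta}$ pairs $(A,B)$. Lemma 3 with $x=3m\beta$ shows that w.o.p. all these pairs, including those with $a=b$, satisfy
$$\big|U(A,B)-\|\mu_a-\mu_b\|^2\big|\le C_2\big(\|\mu_a-\mu_b\|\sqrt\beta+r\big).$$

Call a partition into $k$ groups *admissible* if every group has at least $s$ points and $U(A,B)>C_2r$ for all $s$-subsets $A,B$ of two different groups. On the event above, the true partition is admissible. Moreover, no admissible partition has two groups that each contain $s$ points of the same cluster.

Let $\tilde z$ be an admissible partition of least cost, and let $t$ be its number of errors under the best renaming.

*Step 2: $t\le8W/\Delta^2$.* Let $c_g$ be the average of $\mu_{z_i}$ over group $g$. Then $\sum_i\|\mu_{z_i}-c_{\tilde z_i}\|^2\le W$.

Attach group $g$ to cluster $a$ if $\|c_g-\mu_a\|<\Delta/2$. Each group is attached to at most one cluster. The number $t_0$ of points whose group is not attached to their own cluster is at most $4W/\Delta^2$.

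Suppose $j$ clusters have no attached group, so that $js\le t_0$. Match every other cluster to the attached group that holds most of its points. This leaves $j$ groups unmatched. By admissibility, each of them holds fewer than $s$ points of the cluster to which it is attached, if any. Hence $t\le t_0+js\le2t_0$.

*Step 3: $W\le C(t+m)r$.* Consider any partition $(G_a)$ with group sizes at least $s$ and with $t$ errors. In $Z-Z^*$, the row of a mislabelled point has $\ell^1$ norm at most 2. The row of a point of $G_a\cap\Gamma_a$ has $\ell^1$ norm at most $2|G_a\triangle\Gamma_a|/(|\Gamma_a|-1)$. These norms sum to at most $10t$. Therefore
$$\|Z-Z^*\|_F^2\le\frac{10t}{s-1},\qquad\|Z-Z^*\|_{\rm op}\le2 .$$
There are at most $\binom ntk^t\le e^{2(t+m)\beta}$ such partitions. Apply Lemma 3 with $x=3(t+m)\beta$, and take a union bound over these partitions and over $t$. W.o.p., (4) then gives
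$$W\le C\sqrt{W(t+m)\beta}+C(t+m)r,$$
which proves the claim.

Since $r=o(\Delta^2)$, Steps 2 and 3 give $W\le Cmr=o(mI)$. Lemma 4 now gives (3).

*Step 4: the polynomial-time version.* Put $N=n/m\ge k$. Minimise the cost over weight matrices satisfying
$$Z_{ij}\le\frac1{s-1},\qquad\|Z\|_*\le2k,\qquad\|Z\|_F^2\le\frac{ks}{s-1},$$
where $\|\cdot\|_*$ is the nuclear norm. This is a semidefinite program, and $Z^*$ is feasible. An additive error of 1 in the cost does not affect what follows.

Apply Lemma 3 on $1/4$-nets of unit spheres of dimension at most $n$ and $nk$. W.o.p., $\sup_{|u|=1}|\mathcal Q(uu^\top)|\le C(n+\sqrt{nd})$. Also, the linear term in (4) is at most $C\sqrt{nkW}$ for every $Z$, because each $v_i$ lies in the span of the $\mu_a$. Thus $W\le Ck(n+\sqrt{nd})$, and
$$\frac W{mI}\le C\Big(\frac{N^2}{I_\star}+\frac{N^{3/2}}{\sqrt{I_\star}}\Big)=o(N^{-2}).$$

Let $P_{ij}=\mathbf 1\{z_i=z_j\}/|\Gamma_{z_i}|$. The mass of $Z$ between different clusters is at most $W/\Delta^2$, so $\langle Z,P\rangle\ge k-W/(s\Delta^2)$. Hence
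$$\|Z-P\|_F^2\le\frac k{s-1}+\frac{2W}{s\Delta^2}=o(N^{-2}).$$

Euclidean $k$-means has a polynomial-time constant-factor approximation [13]. Apply it to the rows of $Z$ to obtain labels $z'$. The rows of $P$ are then at total squared distance $o(N^{-2})$ from their assigned centres. The $k$ distinct rows of $P$ have squared distances at least $4/n$. By Lemma 4, $z'$ has $o(n/N^2)=o(m/k)$ errors.

Finally, let $\tilde z_i$ maximise $\sum_{j:z'_j=a}Z_{ij}$ over $a$. Row $i$ puts mass at least $1/k-o(m/k)/(s-1)\ge1/(2k)$ on $\Gamma_{\tilde z_i}$. So the sum in (3) is at most $2kW=o(mI)$. ∎

## 4. Proof of Theorem 1(a) and (b)

Fix a small $\varepsilon>0$. It suffices to obtain the exponent $(1-O(\varepsilon))I_\star$.

### 4.1 Two one-coordinate lemmas

For $\vartheta\in\Theta$, define the truncated normalised score
$$\varphi_\vartheta=J_\vartheta^{-1/2}S_\vartheta\,\mathbf 1\{|J_\vartheta^{-1/2}S_\vartheta|\le M\}.$$

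**Lemma 6.** There are $M,\delta>0$ with the following property. Let $\theta,\theta'$ be within $\delta$ of $\vartheta$. Write $\varphi=\varphi_\vartheta$ and $g=\mathbb E_{\theta'}\varphi-\mathbb E_\theta\varphi$. Then $|g|\le\sqrt\delta/2$, $\mathrm{Cov}_\theta\,\varphi\preceq(1+\varepsilon)\mathrm{Id}$, and
$$\big|D_t(p_\theta,p_{\theta'})-\tfrac{t(1-t)}2|g|^2\big|\le\varepsilon\,\mathrm{Bh}(p_\theta,p_{\theta'})\qquad(0\le t\le1),\tag{5}$$
$$\log\mathbb E_\theta e^{\langle v,\varphi-\mathbb E_\theta\varphi\rangle}\le(1+\varepsilon)|v|^2/2\qquad(|v|\le\sqrt\delta).\tag{6}$$

*Proof.* Fix $M$, let $\delta\to0$, and put $h=\theta'-\theta$. By (R1), $g=\mathbb E_\theta[\varphi S_\theta^\top]h+o(|h|)$. Both $\sqrt{p_\theta}$ and $S_\theta\sqrt{p_\theta}$ are uniformly continuous in $L^2$. Together with the fourth-moment bound, this gives
$$\mathbb E_\theta[\varphi S_\theta^\top]=J_\vartheta^{1/2}+O(M^{-2})+o(1),\qquad J_\theta=J_\vartheta+o(1),\qquad\mathbb E_\theta\varphi\varphi^\top\preceq(1+o(1))\mathrm{Id}.$$
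Choose $M$ large and then $\delta$ small. The bounds on $|g|$ and on the covariance follow, and (2) gives (5). Since $\varphi$ is bounded, Taylor's formula gives (6). ∎

**Lemma 7.** Given $\delta$, there is $\eta\in(0,\delta/4]$ with the following property. Let $|\theta-\theta'|\ge\delta/2$, $|\hat\theta-\theta|\le\eta$ and $|\hat\theta'-\theta'|\le\eta$. For $u\in[0,1]$ and $t=\varepsilon+(1-2\varepsilon)u$,
$$\log\mathbb E_\theta(p_{\hat\theta'}/p_{\hat\theta})^t\le-(1-2\varepsilon)D_u(p_\theta,p_{\theta'})+\varepsilon\,\mathrm{Bh}(p_\theta,p_{\theta'}).$$

*Proof.* The expectation equals
$$\int\big(p_\theta^{1-u}p_{\theta'}^u\big)^{1-2\varepsilon}\Big(p_\theta\,(p_\theta/p_{\hat\theta})^{t/\varepsilon}\Big)^{\varepsilon}\Big(p_{\theta'}\,(p_{\hat\theta'}/p_{\theta'})^{t/\varepsilon}\Big)^{\varepsilon}.$$
Apply Hölder's inequality. By Jensen's inequality and (R1) with $\alpha=\pm1/\varepsilon$, the last two factors contribute at most $1+o(1)$ as $\eta\to0$, uniformly in $t$. By (R2), $\mathrm{Bh}(p_\theta,p_{\theta'})$ is bounded below in terms of $\delta$, so a small $\eta$ suffices. ∎

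### 4.2 The estimator

**Folds.** Assign the points independently and uniformly to $L=\lceil3/\varepsilon\rceil$ folds. W.o.p., each fold contains at least $s=\lfloor(1-\varepsilon)m/L\rfloor$ points of each cluster. Condition on such an assignment.

Apply Proposition 5 to each fold and to the whole sample. Name each group of each fold by majority vote of the whole-sample labels. W.o.p., these names agree, up to one global permutation, with the names that minimise (3) in each fold.

The steps below commute with renaming. At an additive cost of $e^{-cm}$, we may therefore analyse the procedure with the minimising names. With those names, the groups of a fold depend only on the data in that fold.

To label one fold, use a second as the *pilot fold* and a third as the *calibration fold*. The other $L-3$ folds form the *main sample*, which has at least $(1-2\varepsilon)m$ points of each cluster. If a step below is undefined, use an arbitrary default.

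**Pilot estimates.** From the pilot fold we construct estimates such that, w.o.p.,
$$\max_{a,\ell}|\hat\theta_{a\ell}-\theta_{a\ell}|\le\eta.\tag{7}$$
Fix $a,\ell$, a small constant $\eta'$ and a large constant $K\ge12$. Among the points $\Phi(X_{i\ell})$ of group $a$, choose a point $y_*$ that has more than half of them within distance 4. Replace every point farther than $K$ from $y_*$ by $y_*$, and let $\hat\mu$ be the resulting average. Choose $\hat\theta_{a\ell}$ with $\|\mu(\hat\theta_{a\ell})-\hat\mu\|\le2\eta'$, from a fixed countable set whose image is dense in $\mu(\Theta)$.

To prove (7), consider the true cluster $a$ in this fold. The following hold w.o.p.

- At least 90% of its points have $\|\xi_{i\ell}\|\le2$, by Hoeffding's inequality.
- The average of $\|\xi_{i\ell}\|^2$ is at most 1, by the exponential moment bound.
- The average of $\xi_{i\ell}$ has norm at most $\eta'/2$, by the preceding bound and Lemma 3 with $x=cm$ for a small $c$.

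Only $o(m)$ labels are wrong, so $y_*$ exists and lies within distance 6 of $\mu(\theta_{a\ell})$. A replaced point of the true cluster has $\|\xi_{i\ell}\|>K-6$, so it moves by at most $2\|\xi_{i\ell}\|^2/(K-6)$. Wrong labels change the average by $o(1)$. Hence $\|\hat\mu-\mu(\theta_{a\ell})\|\le\eta'$ for large $K$. For small $\eta'$, (R2) gives (7).

**A statistic for each pair $a\ne b$.** Let $\mathcal W=\{\ell:|\hat\theta_{a\ell}-\hat\theta_{b\ell}|\le\delta\}$, and put
$$\varphi(x)=(\varphi_{\vartheta_\ell}(x_\ell))_{\ell\in\mathcal W},\qquad\vartheta_\ell=(\hat\theta_{a\ell}+\hat\theta_{b\ell})/2 .$$
Under (7), Lemma 6 applies on $\mathcal W$ and Lemma 7 applies off $\mathcal W$.

In the main sample, let $w$ be the average of $\varphi(X_i)$ over group $b$ minus its average over group $a$. Set $V(x)=\langle w,\varphi(x)\rangle/\|w\|$, with $V=0$ if $w=0$.

Let $\hat\zeta_a,\hat\zeta_b$ be the medians of $V$ over groups $a,b$ of the calibration fold, using the midpoint convention. Let $\hat\gamma$ be the point of $[0,\|w\|]$ nearest to $\hat\zeta_b-\hat\zeta_a$. Define
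$$T_{ab}(x)=\sum_{\ell\notin\mathcal W}\log\frac{p_{\hat\theta_{b\ell}}(x_\ell)}{p_{\hat\theta_{a\ell}}(x_\ell)}+\hat\gamma\Big(V(x)-\frac{\hat\zeta_a+\hat\zeta_b}2\Big).$$

Give a point $x$ the label $a$ if $T_{ab}(x)<0$ for all $b\ne a$. Since $T_{ba}=-T_{ab}$, at most one label qualifies. Apart from Proposition 5, every step takes polynomial time.

### 4.3 The estimated direction

Condition on a pilot fold satisfying (7). Put $\nu_j=\mathbb E_{f_j}\varphi$ for $j\in[k]$, and $g=\nu_b-\nu_a$. We claim that w.o.p.
$$\max_\ell|w_\ell|\le\sqrt\delta,\qquad|\langle w-g,g\rangle|\le o(\sqrt I)\,\|g\|,\qquad\|w-g\|^2\le(1+O(\varepsilon))8\kappa+o(I).\tag{8}$$

The first bound follows from $|g_\ell|\le\sqrt\delta/2$ and Hoeffding's inequality. The $o(m)$ wrong labels move each bounded average by only $o(1)$.

For the other two, write $\varphi(X_i)=\nu_{z_i}+\chi_i$. Lemma 3 applies to $\chi_i/(3M)$. Let $G_a$ and $\Gamma_a$ be the estimated and true cluster in the main sample, and let $\bar\chi_a$ be the average of $\chi_i$ over $\Gamma_a$. The average of $\varphi(X_i)-\nu_a$ over $G_a$ equals
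$$\frac{|\Gamma_a|}{|G_a|}\bar\chi_a+\frac1{|G_a|}\sum_{i\in G_a}(\nu_{z_i}-\nu_a)+\frac1{|G_a|}\sum_iu_i\chi_i,\qquad u=\mathbf 1_{G_a}-\mathbf 1_{\Gamma_a}.$$

*First term.* The prefactor is $1+o(1)$. For $i\in\Gamma_a$, the variable $\|\chi_i\|^2/(qd)$ is bounded and has mean at most $1+\varepsilon$. Hoeffding's inequality and Lemma 3 with $x=m$ give, w.o.p.,
$$\|\bar\chi_a\|^2\le(1+2\varepsilon)\frac{qd}{|\Gamma_a|}+Cr,\qquad|\langle\bar\chi_a,\bar\chi_b\rangle|\le Cr,\qquad|\langle g,\bar\chi_a\rangle|\le C\|g\|.$$

*Second term.* By (1) and (R2),
$$\|\nu_j-\nu_a\|^2\le8M^2\,\mathrm{Bh}(f_j,f_a)\le C\|\mu_j-\mu_a\|^2.$$
By (3) and Jensen's inequality, this term has squared norm $o(I)$.

*Third term.* At most $e^{2m\beta}$ vectors $u\in\{0,\pm1\}^n$ have $|u|^2\le m$. By Lemma 3 with $x=3m\beta$, w.o.p. all such vectors supported on the main sample satisfy
$$\Big\|\sum_iu_i\chi_i\Big\|^2\le C|u|^2(d+m\beta),\qquad\Big|\Big\langle g,\sum_iu_i\chi_i\Big\rangle\Big|\le C\|g\|\,|u|\sqrt{m\beta}.$$
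Our $u$ has $|u|^2=o(m)$. So this term has squared norm $o(\kappa+I)$, and its inner product with $g$ is $o(\sqrt I)\|g\|$.

The same estimates hold for $b$. Since $2qd/m=8\kappa$, they give (8).

### 4.4 Calibration

Condition also on the main sample. Put $\zeta_a=\mathbb E_{f_a}V$ and $\zeta_b=\mathbb E_{f_b}V$. Under either law, $V$ has variance at most $1+\varepsilon$. By Chebyshev's and Hoeffding's inequalities, w.o.p. three quarters of each of the two true calibration clusters lie within 3 of the corresponding mean. Hence
$$|\hat\zeta_a-\zeta_a|\le3,\qquad|\hat\zeta_b-\zeta_b|\le3.$$

Let $\Psi(y)=y^2/(y+\kappa)$, so that $I_\star=\Psi(I)$. This function is increasing and 1-Lipschitz. For $\alpha\in[0,1]$ it satisfies $\alpha^2\Psi(y)\le\Psi(\alpha y)\le\alpha\Psi(y)$. With $y=\|g\|^2/8$, we claim that
$$\hat\gamma^2/8\ge(1-O(\varepsilon))\Psi(y)-\varepsilon I_\star.\tag{9}$$

If $y\le\varepsilon I$, this is trivial. Otherwise, (8) gives $\langle w,g\rangle=(1+o(1))8y$ and $\|w\|^2\le(1+O(\varepsilon))8(y+\kappa)$. Thus
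$$\zeta_b-\zeta_a=\frac{\langle w,g\rangle}{\|w\|}\ge(1-O(\varepsilon))\sqrt{8\Psi(y)},\qquad\|w\|\ge\frac{\langle w,g\rangle}{\|g\|}\ge(1-o(1))\sqrt{8\Psi(y)}.$$
Now $\hat\gamma\ge\min(\zeta_b-\zeta_a-6,\|w\|)$, and $\Psi(y)\ge\varepsilon^2I_\star\to\infty$. This proves (9).

### 4.5 The error exponent

Define
$$H(u)=\sum_{\ell\notin\mathcal W}D_u(p_{\theta_{a\ell}},p_{\theta_{b\ell}}),\qquad F(u)=H(u)+\tfrac{u(1-u)}2\hat\gamma^2,\qquad F^*=\max_{[0,1]}F .$$

Let $u_0$ attain $\mathrm{Ch}(f_a,f_b)$, and put $\alpha=4u_0(1-u_0)\le1$. Summing (5) over $\mathcal W$ gives $H(u_0)+\alpha y\ge(1-\varepsilon)I$. Therefore
$$H(u_0)+\alpha\Psi(y)\ge H(u_0)+\Psi(\alpha y)\ge\Psi\big(H(u_0)+\alpha y\big)\ge(1-\varepsilon)^2I_\star .$$
Together with (9), this gives $F^*\ge(1-O(\varepsilon))I_\star$.

Now let $u$ maximise $F$, and put $t=\varepsilon+(1-2\varepsilon)u$. Note that $t(1-t)\ge u(1-u)$. A point $X\sim f_a$ in the fold being labelled is independent of $T_{ab}$.

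Since $t\hat\gamma|w_\ell|/\|w\|\le\sqrt\delta$, inequality (6) applies to each coordinate in $\mathcal W$. Also $\hat\zeta_b-\hat\zeta_a\ge\hat\gamma$ whenever $\hat\gamma>0$. So the coordinates in $\mathcal W$ contribute to $\log\mathbb Ee^{tT_{ab}(X)}$ at most
$$\tfrac{1+\varepsilon}2t^2\hat\gamma^2-\tfrac t2\hat\gamma^2+3\hat\gamma\le-\tfrac{u(1-u)}2\hat\gamma^2+\varepsilon\hat\gamma^2+5/\varepsilon .$$
By Lemma 7, the other coordinates contribute at most $-(1-2\varepsilon)H(u)+\varepsilon H(1/2)$. Since $H(1/2)+\hat\gamma^2\le8F^*$,
$$\mathbb P\big(T_{ab}(X)\ge0\mid\text{other folds}\big)\le e^{-(1-10\varepsilon)F^*+5/\varepsilon}\le e^{-(1-O(\varepsilon))I_\star}.$$

Sum over $b$, using $\log k\le\beta=o(I_\star)$, and add the probability $e^{-cm}$ of the exceptional events. This proves (a). Using the polynomial-time version of Proposition 5 proves (b). ∎

## 5. Proof of Theorem 1(c)

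### 5.1 Overlap of product measures

**Lemma 8.** Let $P=\bigotimes P_\ell$ and $Q=\bigotimes Q_\ell$. Put $K=\mathrm{Ch}(P,Q)<\infty$, $K_\ell=\mathrm{Ch}(P_\ell,Q_\ell)$ and $b=\max_\ell K_\ell$. For $0<\varepsilon<1/2$,
$$-\log\int P\wedge Q\le(1+2\varepsilon)K+6\varepsilon^{-1}\sqrt{K(1+b)}.$$

*Proof.* Let $t$ maximise $D_t=D_t(P,Q)$ on $[\varepsilon,1-\varepsilon]$. Work under the product law proportional to $P^{1-t}Q^t$. Put $\Lambda=\log(Q/P)=\sum_\ell\Lambda_\ell$.

For an independent copy $\Lambda'_\ell$, writing $D^\ell_t=D_t(P_\ell,Q_\ell)$,
$$\mathbb E\cosh\big(\varepsilon(\Lambda_\ell-\Lambda_\ell')\big)=\exp\big(2D^\ell_t-D^\ell_{t+\varepsilon}-D^\ell_{t-\varepsilon}\big)\le e^{2K_\ell}.$$
The function $\cosh\sqrt x$ is convex, so $\cosh(\varepsilon\sqrt{2\,\mathrm{Var}\,\Lambda_\ell})\le e^{2K_\ell}$. Since $\log\cosh x\ge\min(x,x^2)/3$ for $x\ge0$, we get $\mathrm{Var}\,\Lambda_\ell\le18\varepsilon^{-2}K_\ell(1+b)$. By (1), $\sum_\ell K_\ell\le2K$. Hence $\mathrm{Var}\,\Lambda\le36\varepsilon^{-2}K(1+b)$.

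The function $h(x)=\max(tx,(t-1)x)$ is 1-Lipschitz. By Jensen's inequality,
$$\int P\wedge Q=e^{-D_t}\,\mathbb Ee^{-h(\Lambda)}\ge\exp\big(-K-h(\mathbb E\Lambda)-\sqrt{\mathrm{Var}\,\Lambda}\big).$$
Here $\mathbb E\Lambda=-\partial_tD_t$, which vanishes if $t$ is interior. If $t=\varepsilon$, concavity and $D_1\ge0$ give $0\le\mathbb E\Lambda\le K/(1-\varepsilon)$, so $h(\mathbb E\Lambda)\le2\varepsilon K$. The case $t=1-\varepsilon$ is symmetric. ∎

### 5.2 Reduction to supervised classification

Put $m'=m$ if $k\ge3$, and $m'=n-m-1\ge m$ if $k=2$.

**Lemma 9.** Let $n>km$. Take a prior under which $(f_1,f_2)$ is independent of the other components. Let $P$ be the marginal law of $m'$ samples from $f_1$, $m'$ samples from $f_2$, and one further sample from $f_1$. Define $Q$ in the same way, with the last sample drawn from $f_2$. There is a prior on labellings with cluster sizes at least $m$ under which every estimator has Bayes risk at least $\frac m{4n}\int P\wedge Q$.

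*Proof.* Fix a set $A$ of $m+m'+1$ points. Outside $A$, fix labels in $\{3,\dots,k\}$, each used at least $m$ times. Inside $A$, give label 1 to a uniformly random subset whose size is $m$ or $m+1$ with equal probability. Give label 2 to the rest.

Fix distinct $i,j\in A$. There are $\binom{m+m'}m$ configurations $z_{-i}$ with exactly $m$ ones. Each of the two completions of such a configuration has probability at least $\frac m{2|A|}\binom{m+m'}m^{-1}$.

Given $z_{-i}$, deciding whether $z_i=z_j$ is a test of $z_i$. Its two error probabilities sum to at least $\int P\wedge Q$, because extra labelled samples can only help. So $\mathbf 1\{\hat z_i=\hat z_j\}\ne\mathbf 1\{z_i=z_j\}$ with probability at least $\frac m{2|A|}\int P\wedge Q$.

The number of ordered pairs in $A$ for which this happens is at most $2(|A|-1)\,n\,\mathrm{err}$. Summing over pairs proves the lemma. ∎

By passing to subsequences, we may assume that either $I=o(d)$ or $I\ge cd$.

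### 5.3 The case $I=o(d)$

**The prior.** Fix an interior point $\theta_0$ and put $\tau^2=4(1+\varepsilon)I/(qd)\to0$. For $u\sim N(0,\tau^2\mathrm{Id}_q)$, let
$$\theta(u)=\theta_0+J_{\theta_0}^{-1/2}\pi(u),$$
where $\pi$ is the projection onto the ball of radius $\sqrt\tau$. Write $p_u=p_{\theta(u)}$. Draw all the $\theta_{a\ell}$ independently in this way.

By (2), the variables $\mathrm{Bh}(p_{\theta_{a\ell}},p_{\theta_{b\ell}})/\tau^2$, $\ell\le d$, have mean $q/4+o(1)$ and bounded second moment. They are independent and nonnegative. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives $\mathbb P(\mathrm{Bh}(f_a,f_b)<I)\le e^{-cd}$. Lemma 9 therefore yields
$$\mathcal R\ge\frac m{4n}\int P\wedge Q-k^2e^{-cd}.\tag{10}$$
Both $P$ and $Q$ are products over coordinates. We now bound the Chernoff information of one factor.

**Variance contraction.** Let $\mathcal D$ be a sample of size $m'$ from $p_u$, and let $T(\mathcal D)$ be bounded. By (R1), near $\theta_0$,
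$$\nabla_\theta\mathbb E_\theta T=\mathrm{Cov}_\theta\Big(T,\sum_{x\in\mathcal D}S_\theta(x)\Big).$$
The map $\pi$ is 1-Lipschitz and $J_\theta$ is continuous. Hence $u\mapsto\mathbb E[T\mid u]$ is Lipschitz, and Cauchy–Schwarz gives, almost everywhere,
$$|\nabla_u\mathbb E[T\mid u]|^2\le(1+o(1))\,m'\,\mathrm{Var}(T\mid u).$$
The Gaussian Poincaré inequality $\mathrm{Var}\,G(u)\le\tau^2\mathbb E|\nabla G|^2$ then gives
$$\mathrm{Var}\,\mathbb E[T\mid u]\le\rho\,\mathbb E\,\mathrm{Var}(T\mid u),\qquad\rho=(1+o(1))m'\tau^2=(1+\varepsilon+o(1))I/\kappa,$$
where $\rho$ does not depend on $T$. Equivalently, $\mathrm{Var}\,\mathbb E[T\mid u]\le\lambda\,\mathrm{Var}\,T$ with $\lambda=\rho/(1+\rho)$.

Thus $T\mapsto\mathbb E[T\mid u]$ has norm at most $\sqrt\lambda$ on centred $L^2$ functions. So does its adjoint:
$$\mathrm{Var}\,\mathbb E[G(u)\mid\mathcal D]\le\lambda\,\mathrm{Var}\,G(u)\qquad\text{for all }G\in L^2.\tag{11}$$

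**One coordinate.** Put $\bar p(x)=\mathbb E[p_u(x)\mid\mathcal D]$ and $p_*(x)=\mathbb E\,p_u(x)$. Swapping the two training samples exchanges $P_\ell$ and $Q_\ell$, so their Chernoff information is attained at $t=1/2$. The two training samples are independent and identically distributed, so
$$e^{-\mathrm{Ch}(P_\ell,Q_\ell)}=\int\big(\mathbb E\sqrt{\bar p}\big)^2=1-\int\mathrm{Var}\sqrt{\bar p}.$$
For $x\ge0$ we have $(\sqrt x-1)^2\le\frac{(x-1)^2}{4(1-\varepsilon)}+\varepsilon^{-4}(1-x)_+^4$. Hence
$$\int\mathrm{Var}\sqrt{\bar p}\le\frac1{4(1-\varepsilon)}\int\frac{\mathrm{Var}\,\bar p}{p_*}+\varepsilon^{-4}\,\mathbb E\int p_*\Big(1-\frac{\bar p}{p_*}\Big)_+^4 .$$

Let $u'$ be an independent copy of $u$. Apply (11) to $G(u)=p_u(x)$ for each $x$, and use $1/p_*\le\mathbb E(1/p_{u'})$. This gives
$$\int\frac{\mathrm{Var}\,\bar p}{p_*}\le\lambda\,\mathbb E\int\frac{(p_u-p_0)^2}{p_{u'}}\le(1+o(1))\lambda q\tau^2 .$$
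The last step uses the $L^4$ expansion in (R1), and the fact that $p_0/p_{u'}\to1$ in $L^2(p_0)$ uniformly in $u'$.

The function $(x,y)\mapsto x(1-y/x)_+^4$ is jointly convex. By Jensen's inequality and (R1),
$$\mathbb E\int p_*\Big(1-\frac{\bar p}{p_*}\Big)_+^4\le\mathbb E\int p_{u'}\Big(1-\frac{p_u}{p_{u'}}\Big)^4=O(\tau^4).$$
This is $o(\lambda\tau^2)$, because $\lambda\asymp\min(1,m\tau^2)$, $m\to\infty$ and $\tau\to0$. Therefore
$$\mathrm{Ch}(P_\ell,Q_\ell)\le(1+O(\varepsilon))\frac{\lambda q\tau^2}4\le(1+O(\varepsilon))\frac{I_\star}d=o(1).$$

Lemma 8 gives $\int P\wedge Q\ge e^{-(1+O(\varepsilon))I_\star}$. Insert this in (10). Since $\log k\le\beta=o(I_\star)$ and $I_\star=o(d)$, we obtain $\mathcal R\ge e^{-(1+O(\varepsilon))I_\star}$. Now let $\varepsilon\to0$.

### 5.4 The case $I\ge cd$

Here $I_\star\sim I$. By Lemma 8, and Lemma 9 with a point-mass prior, it suffices to find a model in $\mathcal M$ with $\mathrm{Ch}(f_1,f_2)=I$ and $\max_\ell\mathrm{Ch}(p_{\theta_{1\ell}},p_{\theta_{2\ell}})=o(I)$. Chernoff information is continuous in the parameters, because the densities are positive and $L^1$-continuous.

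Suppose first that $\mathrm{Bh}$ is bounded on the family. Start from any model in $\mathcal M$. Move one component along a segment towards another until the smallest pairwise Chernoff information equals $I$. Each coordinate contributes $O(1)=o(I)$.

Suppose instead that $\mathrm{Bh}$ is unbounded. Choose $\theta_1,\theta_2$ with $\mathrm{Ch}(p_{\theta_1},p_{\theta_2})=I/d$, which is $o(I)$ because $d\to\infty$. By (R2), $\mu(\Theta)$ is unbounded. The exponential moment bound in (R2) also forces $\mathrm{Bh}(p_\theta,p_{\theta'})\to\infty$ as $\|\mu(\theta)-\mu(\theta')\|\to\infty$. So we can choose $\theta_3,\dots,\theta_k$ with all other pairwise Chernoff informations at least $I/d$. Take $f_a=p_{\theta_a}^{\otimes d}$. ∎

## 6. Proof of Theorem 2

**(a)** With a point-mass prior, Lemma 9 bounds the worst-case risk below by $\frac m{4n}\int f_1\wedge f_2$. Apply Lemma 8 and let $\varepsilon\to0$.

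**(b)** The $t_3$ density satisfies $p(x)\asymp(1+|x|)^{-4}$. Take $f_1=p$ and $f_2=p(\cdot-h)$ with $h\to\infty$. Then $I\to\infty$, and by symmetry $I=\mathrm{Bh}(f_1,f_2)$. Hence
$$e^{-I}\ge\int_0^1\sqrt{f_1f_2}\ge ch^{-2}.$$
Thresholding at $h/2$ mislabels each point with probability $O(h^{-3})=O(e^{-3I/2})$, whatever the labelling. This contradicts Theorem 1 of [1].

**(c)** The lower bound is Lemma 9 with a point-mass prior.

For the upper bound, Cauchy–Schwarz gives $\int f\wedge g\ge\frac12e^{-2\mathrm{Bh}(f,g)}$. So the model lies in $\mathcal M$ with $I=(\Omega-\log2)/2$, and (A) holds. Use the pilot estimates (7), and label a point by the largest estimated density.

Write $f=f_a$, $g=f_b$ and $A=e^{\varepsilon\Omega}$. If $\hat g\ge\hat f$, then one of the following holds:
$$f>A\hat f;\qquad f\le A\hat g\ \text{ and }\ \hat g>Ag;\qquad f\le A^2g.$$
Under $f$, these three events have probabilities at most
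$$e^{-\Omega}\,\mathbb E_f(f/\hat f)^{1/\varepsilon},\qquad Ae^{-\Omega}\,\mathbb E_g(\hat g/g)^{1+1/\varepsilon},\qquad A^2e^{-\Omega},$$
respectively. Since $d$ is bounded, (R1) makes both expectations at most 2 when $\eta$ is small. The risk is therefore at most $5ke^{-(1-2\varepsilon)\Omega}+e^{-cm}$. Rescaling $\varepsilon$ finishes the proof. ∎

## 7. Regularity of the examples

**(E1) and (E2).** Let $T$ be the sufficient statistic, and put $S_\theta=T-\nabla\psi(\theta)$. Then $R=\exp(h^\top S_\theta+O(|h|^2))$ and $\sup_\theta\mathbb E_\theta e^{c|S_\theta|}<\infty$. Taylor's formula gives (R1). Moreover,
$$\mathrm{Bh}(p_\theta,p_{\theta'})=\frac{\psi(\theta)+\psi(\theta')}2-\psi\Big(\frac{\theta+\theta'}2\Big)\asymp|\theta-\theta'|^2 .$$

In case (E2), $T$ is uniformly sub-Gaussian, so a small multiple of $T$ satisfies (R2).

In case (E1), use a small multiple of $T\mathbf 1\{|T|\le K\}$. The Jacobian of its mean is proportional to $\mathrm{Cov}_\theta(T\mathbf 1\{|T|\le K\},T)$, which tends to $\nabla^2\psi(\theta)$ uniformly as $K\to\infty$. For large $K$, integrating along a segment gives $\langle\mu(\theta)-\mu(\theta'),\theta-\theta'\rangle\ge c|\theta-\theta'|^2$. This proves (R2).

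**(E3).** Write $\theta=(a,\sigma)$ for location and scale. By affine invariance, it suffices to check (R1) at $(0,1)$. There, for almost every $x$, $\log R$ is continuously differentiable in $h$ near 0. The scores and $|\log R|/|h|$ are bounded by $CG(x)$, where

- $G=1+x^2$ in the Gaussian case,
- $G=1+|x|$ in the Laplace and logistic cases,
- $G=1$ in the Student case.

In each case $\mathbb Ee^{cG}<\infty$, so dominated convergence gives the limits and the continuity in (R1). The location score is odd, the scale score is even, and both are nonzero. Hence $J_\theta$ is positive definite.

For (R2) we use Schoenberg's Fourier embedding [14]:
$$\Phi_0(x)=(\omega\mapsto e^{i\omega x}-1)\in L^2\big((0,\infty),v(\omega)\,d\omega\big).$$
Take $v=\omega^{-2}$ for the Laplace and logistic families, and $v=\omega^{-1}e^{-\omega}$ for the Student family. For the Gaussian family, use the first choice and append the coordinate $x$. Then $\|\Phi_0(x)-\Phi_0(y)\|^2=\varrho(x-y)$, where $\varrho(x)$ is respectively
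$$\pi|x|,\qquad\log(1+x^2),\qquad\pi|x|+x^2 .$$
In each case $\sup_\theta\mathbb E_\theta e^{c\varrho(X-a)}<\infty$. So a small multiple $\Phi$ of $\Phi_0$ satisfies the exponential moment bound, and $\|\mu(\theta)-\Phi(a)\|\le C$.

From the explicit densities, $\mathrm{Bh}\le\mathrm{KL}\le C(1+\varrho(a-a'))$. This gives the first inequality of (R2) when $|a-a'|\ge K$, for a large constant $K$. In that range the total variation distance is bounded below, so (1) gives the second inequality.

Now let $|a-a'|\le K$. By (2) and the bound on KL, $\mathrm{Bh}\le C|\theta-\theta'|^2$. Each base density is a Gaussian scale mixture, so its characteristic function $\hat p$ is positive and has negative derivative on $(0,\infty)$. Comparing moduli and arguments gives
$$|e^{i\omega a}\hat p(\sigma\omega)-e^{i\omega a'}\hat p(\sigma'\omega)|\ge c|\theta-\theta'|\qquad\text{for }\tfrac1{2K}\le\omega\le\tfrac1K .$$
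Integrating over $\omega$ gives $\|\mu(\theta)-\mu(\theta')\|\ge c|\theta-\theta'|$. By (1), the same display gives $\mathrm{Bh}\ge c|\theta-\theta'|^2$. This proves (R2). ∎
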